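\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\ggms}{\mathcal{V}}
\newcommand{\mv}{\mathcal{MV}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ha}[1]{\widehat{#1}}

\numberwithin{equation}{subsection}
\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bfseries}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bfseries}}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{\Large\bf An elementary proof of the modified\\
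Anderson-Mirkovi\'c conjecture in types $B$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naito and Sagaki identified the Mirkovi\'c-Vilonen polytopes of types $B$
and $C$ with the symmetric ones of type $A$, and described the lowering
Kashiwara operators on them by a modified Anderson-Mirkovi\'c rule. We
deduce both results, in all cases, directly from the three-term tropical
Pl\"ucker relation. The proof uses no transition maps, geometric lifting
or MV cycles, and does not assume the Anderson-Mirkovi\'c conjecture in
type $A$.
\end{abstract}

\section{Introduction.}

Let $\Fg$ be a complex simple Lie algebra, with Cartan subalgebra $\Fh$
and Langlands dual $\Fg^{\vee}$. The Mirkovi\'c-Vilonen (MV) polytopes for
$\Fg$ were introduced by Anderson (\cite{A}) as the moment polytopes of
the cycles of \cite{MV}. Kamnitzer (\cite{Kam1}, \cite{Kam2}) showed that
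they are singled out by the tropical Pl\"ucker relations, and that they
realize the crystal $\mathcal{B}(\infty)$ of $\Fg^{\vee}$. The
Anderson-Mirkovi\'c (AM) conjecture predicts that a lowering operator acts
on such a polytope by reflecting some of its vertices and taking a
suitable hull. By \cite{Kam2}, the prediction is correct in type $A$ and
incorrect in type $C_{3}$.

A substitute in types $B$ and $C$ was found by Naito and Sagaki
(\cite{NS}). Take $\Fg$ of type $A_{2n-1}$ or $A_{2n}$, with diagram
involution $\omega$, so that $\Fg^{\omega}$ is of type $C_{n}$ or $B_{n}$.
Their result has two parts. First, $P \mapsto P \cap \Fh^{\omega}$ is a
bijection from the $\omega$-fixed MV polytopes for $\Fg$ onto the MV
polytopes for $\Fg^{\omega}$, under which the lowering operator
$\ha{f}_{j}$ corresponds to a product $f_{j}^{\omega}$ of lowering
operators for $\Fg$ (\cite[Theorem~2.5.6]{NS}). Second, $\ha{f}_{j}$ is
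given by a rule of AM type involving the reflections for both $j$ and
$\omega(j)$ (\cite[Theorems~3.2.3--3.2.5]{NS}). Our aim is a short proof
of both parts; they are Theorems~\ref{thm:fold} and \ref{thm:main} below.

The difficulty in the first part is to obtain the tropical Pl\"ucker
relations of type $B_{2}$. In \cite{NS} this is done by passing to Lusztig
parametrizations and lifting their transition maps to totally positive
elements of the group. Hong (\cite{H}), who found the bijection
independently and for all diagram automorphisms, works with MV cycles.
Lusztig (\cite[\S\S1.9, 1.10]{L}) folds the transition maps by explicit
chains of braid moves, of which type $A_{4}$ takes more than twenty; see
also \cite{BZ}, and \cite{DKK} for a combinatorial folding of crystal
graphs. We keep the idea, common to these works, of reducing to $A_{3}$
and $A_{4}$, but we never change parametrization. The point is that in
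both types the three-term relations give the \emph{same} four equations
\eqref{eq:four}. These contain one unknown that does not belong to the
$B_{2}$ datum, and it is eliminated in two lines.

For the second part, \cite{NS} starts from the AM conjecture in type $A$
and distinguishes three cases. One of them is proved through seven claims,
and the other two are said to be similar. We instead express
$f_{j}^{\omega}$ by a single formula \eqref{eq:orbit}. This formula is
visibly $\omega$-invariant, so no relations among Kashiwara operators are
needed, and all three cases then follow from one identity \eqref{eq:key}.

Several ingredients are not new, although we prove each of them.
Proposition~\ref{prop:A} is due to Kamnitzer (\cite{Kam2}), as is the
strategy of proving it by induction on Pl\"ucker relations; other proofs,
using quivers and preprojective algebras, are in \cite{Sa} and \cite{JS}.
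Lemma~\ref{lem:mid} is \cite[Lemma~3.1.4]{NS}. Formula \eqref{eq:orbit}
unifies the case list of \cite[Proposition~3.1.3]{NS}, whose sketched
proof already records the constants in our table. The distinction by sign
in the proof of Theorem~\ref{thm:main} is also made in \cite{NS} and
\cite{JS}, following \cite[Proposition~5.3]{Kam2}. What we quote without
proof is the basic theory of MV polytopes in \S\ref{subsec:MV} and the
standard facts on root systems in \S\ref{subsec:da}.

Here is the plan. Subsections~\ref{subsec:MV} and \ref{subsec:A} treat MV
polytopes in general and in type $A$. Subsections~\ref{subsec:da} and
\ref{subsec:fixed} bring in $\omega$ and compute $f_{j}^{\omega}$. The
bijection is stated in \S\ref{subsec:phi} and proved in
\S\S\ref{subsec:pfprop} and \ref{subsec:pfthm}. Section~\ref{sec:desc}
contains the modified AM rule.

\section{Folding of Mirkovi\'c-Vilonen polytopes.}

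\subsection{Mirkovi\'c-Vilonen polytopes.}
\label{subsec:MV}

In this subsection $\Fg$ is of type $A$, $B$ or $C$. We write
$\alpha_{i}$, $h_{i}$, $\Lambda_{i}$, $s_{i}$ ($i \in I$) for the simple
roots, simple coroots, fundamental weights and simple reflections, $W$ for
the Weyl group, and $e$, $w_{0}$ for its unit and longest elements. Put
\[
a_{ij}=\pair{\alpha_{j}}{h_{i}}, \qquad
\Fh_{\BR}=\sum_{i \in I}\BR h_{i}, \qquad
\Gamma=\{w\Lambda_{i} \mid w \in W,\ i \in I\}.
\]
A \emph{GGMS datum} is a family $\mu_{\bullet}=(\mu_{w})_{w \in W}$ in
$\Fh_{\BR}$ with $\mu_{w_{0}}=0$ and
$\pair{w\Lambda_{i}}{\mu_{v}-\mu_{w}} \ge 0$ for all $v,w \in W$ and
$i \in I$. Let $\ggms$ be the set of GGMS data. For
$\mu_{\bullet} \in \ggms$ and $\gamma \in \Gamma$, put
\[
M_{\gamma}=\min_{v \in W}\pair{\gamma}{\mu_{v}},
\qquad \text{so that} \qquad
M_{w\Lambda_{i}}=\pair{w\Lambda_{i}}{\mu_{w}}.
\]
The \emph{pseudo-Weyl polytope}
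\[
P(\mu_{\bullet})=\{h \in \Fh_{\BR} \mid
\pair{\gamma}{h} \ge M_{\gamma} \text{ for all } \gamma \in \Gamma\}
\]
is the convex hull of the $\mu_{w}$ (\cite[Proposition~2.2]{Kam1}). Each
of $P(\mu_{\bullet})$, $\mu_{\bullet}$, $M_{\bullet}$ determines the other
two. The families attached to $\mu_{\bullet}'$, $\mu_{\bullet}''$ will be
written $M_{\bullet}'$, $M_{\bullet}''$.

It is convenient to write tropical identities multiplicatively. For formal
symbols $t^{a}$, $a \in \BR$, set $t^{a}t^{b}=t^{a+b}$ and
$t^{a} \oplus t^{b}=t^{\min(a,b)}$. The distributive law holds, we may
divide and take square roots, and
$(x \oplus y)^{2}=x^{2} \oplus y^{2}$. Put $[\gamma]=t^{M_{\gamma}}$.

Let $w \in W$ and $i \ne j$ satisfy $ws_{i}>w$ and $ws_{j}>w$. The
\emph{tropical Pl\"ucker relations} at $(w,\{i,j\})$ are as follows. There
is none if $a_{ij}=0$. If $a_{ij}=a_{ji}=-1$, the relation is
\begin{equation} \label{eq:A2}
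[ws_{i}\Lambda_{i}][ws_{j}\Lambda_{j}]=
[w\Lambda_{i}][ws_{i}s_{j}\Lambda_{j}] \oplus
[ws_{j}s_{i}\Lambda_{i}][w\Lambda_{j}].
\end{equation}
If $a_{ij}=-1$ and $a_{ji}=-2$, put
\begin{equation} \label{eq:xy}
\begin{aligned}
(x_{1},x_{2},x_{3},x_{4})&=\bigl([w\Lambda_{i}],\,[ws_{i}\Lambda_{i}],\,
 [ws_{j}s_{i}\Lambda_{i}],\,[ws_{i}s_{j}s_{i}\Lambda_{i}]\bigr),\\
(y_{1},y_{2},y_{3},y_{4})&=\bigl([w\Lambda_{j}],\,[ws_{j}\Lambda_{j}],\,
 [ws_{i}s_{j}\Lambda_{j}],\,[ws_{j}s_{i}s_{j}\Lambda_{j}]\bigr).
\end{aligned}
\end{equation}
The relations are then
\begin{align}
x_{2}y_{2}y_{3}&=x_{1}y_{3}^{2} \oplus x_{4}y_{1}^{2} \oplus
 x_{2}y_{1}y_{4}, \label{eq:B1}\\
x_{2}x_{3}y_{3}^{2}&=x_{1}x_{4}y_{3}^{2} \oplus x_{4}^{2}y_{1}^{2} \oplus
 x_{2}^{2}y_{4}^{2}, \label{eq:B2}
\end{align}
and their two \emph{mirror images}, obtained by replacing every subscript
$k$ by $5-k$. (The mirror images are the relations usually listed for the
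ordered pair $(j,i)$.)

\begin{dfn}
If the $M_{\gamma}$ are integers satisfying all the tropical Pl\"ucker
relations, then $P(\mu_{\bullet})$ is an \emph{MV polytope}, and
$M_{\bullet}$ is its \emph{BZ datum}. The set of MV polytopes is denoted
by $\mv$.
\end{dfn}

We give $\mv$ its Lusztig-Berenstein-Zelevinsky crystal structure, with
lowering operators $f_{j}$, $j \in I$. We use three facts
(\cite[Theorems~7.1 and 7.2]{Kam1}, \cite[Theorem~3.5]{Kam2}).
\begin{itemize}
\item[(K1)] For any reduced expression $w_{0}=s_{i_{1}} \cdots s_{i_{m}}$,
an MV polytope is determined by its vertices $\mu_{v}$ at the prefixes
$v=s_{i_{1}} \cdots s_{i_{k}}$, $0 \le k \le m$.
\item[(K2)] For $P=P(\mu_{\bullet}) \in \mv$, the polytope $f_{j}P$ is the
only $P(\mu_{\bullet}') \in \mv$ such that $\mu_{e}'=\mu_{e}-h_{j}$, and
$\mu_{w}'=\mu_{w}$ whenever $s_{j}w<w$.
\item[(K3)] The crystal $\mv$ is isomorphic to $\mathcal{B}(\infty)$. In
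particular, it is generated from $P^{0}=\{0\}$ by the $f_{j}$.
\end{itemize}

\subsection{Kashiwara operators in type $A_{\ell}$.}
\label{subsec:A}

From now on $\Fg$ is of type $A_{\ell}$, with $I=\{1,\dots,\ell\}$. We
regard $W$ as the permutation group of $\{1,\dots,\ell+1\}$, and
$w\Lambda_{i}$ as the subset $\{w(1),\dots,w(i)\}$. Then
$\pair{\gamma}{h_{k}}=1$ if $\gamma$ contains $k$ but not $k+1$, and
$\pair{\gamma}{h_{k}} \le 0$ otherwise. Write $Sab$ for $S \cup \{a,b\}$,
and so on. Taking $j=i+1$, $S=\{w(1),\dots,w(i-1)\}$ and
$(a,b,d)=(w(i),w(i+1),w(i+2))$ turns \eqref{eq:A2} into the
\emph{three-term relation}
\begin{equation} \label{eq:three}
[Sb][Sad]=[Sa][Sbd] \oplus [Sd][Sab]
\qquad (a<b<d, \quad a,b,d \notin S).
\end{equation}
For $k \in I$ and $c \in \BR$, define an operator $T_{k}^{c}$ on real
families $M_{\bullet}=(M_{\gamma})_{\gamma \in \Gamma}$ by
\[
(T_{k}^{c}M)_{\gamma}=
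\begin{cases}
\min(M_{\gamma},\,M_{\gamma-\alpha_{k}}+c)
 & \text{if } \pair{\gamma}{h_{k}}=1,\\
M_{\gamma} & \text{otherwise}.
\end{cases}
\]
For $P \in \mv$ with BZ datum $M_{\bullet}$, put
$c_{k}(P)=M_{\Lambda_{k}}-M_{s_{k}\Lambda_{k}}-1$.

\begin{prop} \label{prop:A}
The BZ datum of $f_{k}P$ is $T_{k}^{c}M_{\bullet}$, where $c=c_{k}(P)$.
\end{prop}

\begin{proof}
Let primes refer to $f_{k}P$, and put $l=k+1$. A subset $\gamma$ with
$\pair{\gamma}{h_{k}} \le 0$ is an initial segment of a permutation $w$ in
which $l$ precedes $k$, that is, with $s_{k}w<w$. So $[\gamma]'=[\gamma]$
by (K2). The remaining subsets are the $Sk$ with $k,l \notin S$. In terms
of $\rho(S)=[Sk]/[Sl]$, we must therefore prove
\begin{equation} \label{eq:rho}
\rho'(S)=\rho(S) \oplus t^{c}.
\end{equation}
This holds for $S_{0}=\{1,\dots,k-1\}$, since $\rho(S_{0})=t^{c+1}$, and
$\rho'(S_{0})=t^{c}$ by (K2). Now let $a,k,l$ be distinct and outside a
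set $R$. Dividing the three-term relation for $R$ and $\{a,k,l\}$ by
$[Rl][Ral]$ gives
\[
\rho(Ra)=\rho(R) \oplus E \ \text{ if } a>l, \qquad
\rho(R)=\rho(Ra) \oplus E \ \text{ if } a<k, \qquad
E=\frac{[Ra][Rkl]}{[Rl][Ral]}.
\]
The same equations hold for $\rho'$, and $E'=E$ because the four subsets
in $E$ pair nonpositively with $h_{k}$. Hence \eqref{eq:rho} persists when
we add to $S$ an element greater than $l$, or remove one smaller than $k$.
Every $S$ is reached from $S_{0}$ by such steps.
\end{proof}

\subsection{The diagram automorphism.}
\label{subsec:da}

Let $\ell=2n-1$ or $\ell=2n$, where $n \ge 2$, and let
$\omega(i)=\ell+1-i$. We use the same letter for the induced involutions
of $\Fg$, $\Fh$, $\Fh^{\ast}$ and $W$, and a superscript $\omega$ for
fixed point sets. Put $\bar{a}=\ell+2-a$. Then $W^{\omega}$ consists of
the permutations commuting with $a \mapsto \bar{a}$, and
\begin{equation} \label{eq:omega}
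\omega(\gamma)=\{a \mid \bar{a} \notin \gamma\}
\qquad (\gamma \in \Gamma).
\end{equation}
For $j \in \ha{I}=\{1,\dots,n\}$, we define $s_{j}^{\omega}$,
$h_{j}^{\omega}$, $f_{j}^{\omega}$ and $\kappa_{j}$ in three cases:
\[
\begin{array}{cl|cccc}
 & & s_{j}^{\omega} & h_{j}^{\omega} & f_{j}^{\omega} & \kappa_{j}\\
\hline
\text{(a)} & j<n & s_{j}s_{\omega(j)} & h_{j}+h_{\omega(j)}
 & f_{j}f_{\omega(j)} & 1\\
\text{(b)} & j=n,\ \ell=2n-1 & s_{n} & h_{n} & f_{n} & 1\\
\text{(c)} & j=n,\ \ell=2n & s_{n}s_{n+1}s_{n} & 2(h_{n}+h_{n+1})
 & f_{n}f_{n+1}^{2}f_{n} & 1/2
\end{array}
\]

The following facts are standard (see \cite[\S8.3]{Kac}, \cite[\S1]{St},
\cite[\S1.8]{L}). The Lie algebra $\Fg^{\omega}$ is of type $C_{n}$ if
$\ell=2n-1$, and of type $B_{n}$ if $\ell=2n$. It has Cartan subalgebra
$\Fh^{\omega}$, simple roots $\alpha_{j}|_{\Fh^{\omega}}$, simple coroots
$h_{j}^{\omega}$, and fundamental weights
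$\ha{\Lambda}_{j}=\kappa_{j}\Lambda_{j}|_{\Fh^{\omega}}$. Restriction to
$\Fh^{\omega}$ identifies $W^{\omega}$ with its Weyl group, the simple
reflections being the $s_{j}^{\omega}$ and the longest element $w_{0}$.
Expanding the letters of a reduced expression in $W^{\omega}$ by the table
gives a reduced expression in $W$. Finally, for $w \in W^{\omega}$,
\begin{equation} \label{eq:descent}
s_{j}^{\omega}w<w \iff s_{j}w<w \iff s_{\omega(j)}w<w,
\end{equation}
where the first condition may be read in either group; the same is true
for multiplication on the right.

We write $\ha{\mv}$, $\ha{f}_{j}$, $\ha{P}^{0}$ for the objects of
\S\ref{subsec:MV} attached to $\Fg^{\omega}$.

\subsection{MV polytopes fixed by $\omega$.}
\label{subsec:fixed}

Let $\ggms^{\omega}$ be the set of $\mu_{\bullet} \in \ggms$ with
$\omega(\mu_{w})=\mu_{\omega(w)}$ for all $w \in W$. This condition says
that $M_{\omega(\gamma)}=M_{\gamma}$ for all $\gamma \in \Gamma$, or again
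that $\omega$ maps $P(\mu_{\bullet})$ to itself. In this subsection we fix
an element $P$ of $\mv^{\omega}=\{P \in \mv \mid \omega(P)=P\}$, with BZ
datum $M_{\bullet}$.

\begin{lem} \label{lem:mid}
If $\ell=2n$ and $w \in W^{\omega}$, then
$2M_{ws_{n}\Lambda_{n}}=M_{w\Lambda_{n}}+M_{ws_{n}^{\omega}\Lambda_{n}}$.
\end{lem}

\begin{proof}
Put $S=\{w(1),\dots,w(n-1)\}$, $a=w(n)$ and $b=w(n+1)=n+1$. The assertion
is $[Sb]^{2}=[Sa][S\bar{a}]$. As $b$ lies between $a$ and $\bar{a}$,
relation \eqref{eq:three} gives
\[
[Sb][Sa\bar{a}]=[Sa][Sb\bar{a}] \oplus [S\bar{a}][Sab].
\]
By \eqref{eq:omega}, we have $[Sa\bar{a}]=[Sb]$, $[Sb\bar{a}]=[S\bar{a}]$
and $[Sab]=[Sa]$, and the assertion follows.
\end{proof}

Fix $j \in \ha{I}$. Put $J=\{j,\omega(j)\}$ and
$W_{J}=\langle s_{k} \mid k \in J \rangle$. Let
$c=c_{j}(P)=c_{\omega(j)}(P)$, and define $\nu \in \Fh_{\BR}$ by
$\pair{\alpha_{i}}{\nu}=c$ for all $i \in I$; note that $\omega(\nu)=\nu$.
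We write $\delta \le \gamma$ if $\gamma-\delta$ is a (possibly empty) sum
of simple roots.

\begin{prop} \label{prop:orbit}
The BZ datum $M_{\bullet}'$ of $f_{j}^{\omega}P$ is given by
\begin{equation} \label{eq:orbit}
M_{\gamma}'=\min\bigl\{M_{\delta}+\pair{\gamma-\delta}{\nu} \bigm|
\delta \in W_{J}\gamma,\ \delta \le \gamma\bigr\}
\qquad (\gamma \in \Gamma).
\end{equation}
In particular, $f_{j}^{\omega}P \in \mv^{\omega}$.
\end{prop}

\begin{proof}
Let $s_{j}^{\omega}=s_{k_{1}} \cdots s_{k_{q}}$ be the expression in
\S\ref{subsec:da}. We first deduce from Proposition~\ref{prop:A} that
\begin{equation} \label{eq:TTT}
M_{\bullet}'=T_{k_{1}}^{c} \cdots T_{k_{q}}^{c}M_{\bullet}.
\end{equation}
Case (b) is immediate. In case (a), both $\Lambda_{j}$ and
$s_{j}\Lambda_{j}$ vanish on $h_{\omega(j)}$, so
$c_{j}(f_{\omega(j)}P)=c$, as required. In case (c), we tabulate six
entries of the successive BZ data, each diminished by the fixed number
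$M_{s_{n}\Lambda_{n}}$. The first row comes from the definition of $c$,
Lemma~\ref{lem:mid} with $w=e$, and $\omega$-invariance. Each row gives
the next by Proposition~\ref{prop:A}.
{\small
\[
\begin{array}{r|ccc|ccc|l}
 & \Lambda_{n} & s_{n}\Lambda_{n} & s_{n+1}s_{n}\Lambda_{n}
 & \Lambda_{n+1} & s_{n+1}\Lambda_{n+1} & s_{n}s_{n+1}\Lambda_{n+1} & \\
\hline
P & c+1 & 0 & -c-1 & c+1 & 0 & -c-1 & c_{n}=c\\
f_{n}P & c & 0 & -c-1 & c+1 & -1 & -c-1 & c_{n+1}=c+1\\
f_{n+1}f_{n}P & c & 0 & -c-1 & c & -1 & -c-1 & c_{n+1}=c\\
f_{n+1}^{2}f_{n}P & c & -1 & -c-1 & c-1 & -1 & -c-1 & c_{n}=c
\end{array}
\]
}%
Since $T_{n+1}^{c}T_{n+1}^{c+1}=T_{n+1}^{c}$, we obtain \eqref{eq:TTT}.

Call it a $k$-move to subtract $\alpha_{k}$ from a weight that pairs to
$1$ with $h_{k}$. Each move costs $c=\pair{\alpha_{k}}{\nu}$ in
\eqref{eq:TTT}. So $M_{\gamma}'$ is the minimum of
$M_{\delta}+\pair{\gamma-\delta}{\nu}$ over those $\delta$ reached from
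$\gamma$ by moves whose labels form a subword of $(k_{1},\dots,k_{q})$.
In cases (a) and (b), the poset $W_{J}\gamma$ is a product, over
$k \in J$, of chains with at most one step, labelled $k$. In case (c), it
is a point, or a chain with two steps labelled $n$, $n+1$ in one order or
the other. In each case, the weights reached are exactly the elements
$\delta \le \gamma$ of $W_{J}\gamma$. This proves \eqref{eq:orbit}.
Finally, $\omega$ preserves $M_{\bullet}$, $\nu$, $W_{J}$ and $\le$, so
$M_{\omega(\gamma)}'=M_{\gamma}'$.
\end{proof}

\subsection{Comparison with MV polytopes for $\Fg^{\omega}$.}
\label{subsec:phi}

Let $\mu_{\bullet} \in \ggms^{\omega}$ and $P=P(\mu_{\bullet})$. The
subfamily $(\mu_{w})_{w \in W^{\omega}}$ lies in $\Fh^{\omega}$ and is a
GGMS datum for $\Fg^{\omega}$, with associated numbers
\begin{equation} \label{eq:Mhat}
\ha{M}_{w\ha{\Lambda}_{i}}=\kappa_{i}M_{w\Lambda_{i}}
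=\kappa_{i}M_{w\Lambda_{\omega(i)}}
\qquad (w \in W^{\omega},\ i \in \ha{I}).
\end{equation}
Let $\Phi(P)$ be its pseudo-Weyl polytope. Put also
$\ti{\Gamma}=\{w\Lambda_{i} \mid w \in W^{\omega},\ i \in I\}$ and
\[
\ti{P}(\mu_{\bullet})=\{h \in \Fh_{\BR} \mid
\pair{\gamma}{h} \ge M_{\gamma} \text{ for all } \gamma \in \ti{\Gamma}\}.
\]
By \eqref{eq:Mhat}, $\Phi(P)$ equals
$\ti{P}(\mu_{\bullet}) \cap \Fh^{\omega}$, which contains
$P \cap \Fh^{\omega}$. On the other hand, $\Phi(P)$ is the convex hull of
the points $\mu_{w}$, $w \in W^{\omega}$, of $P \cap \Fh^{\omega}$. Thus
\begin{equation} \label{eq:slice}
\Phi(P)=P \cap \Fh^{\omega}=\ti{P}(\mu_{\bullet}) \cap \Fh^{\omega}.
\end{equation}

\begin{prop} \label{prop:fold}
If $P \in \mv^{\omega}$, then $\Phi(P) \in \ha{\mv}$.
\end{prop}

\begin{thm}[{\cite[Theorem~2.5.6]{NS}}] \label{thm:fold}
{\rm (1)} Each $f_{j}^{\omega}$, $j \in \ha{I}$, maps $\mv^{\omega}$ into
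itself.

\noindent
{\rm (2)} The set $\mv^{\omega}$ is generated from $P^{0}$ by the
$f_{j}^{\omega}$, $j \in \ha{I}$.

\noindent
{\rm (3)} The map $\Phi:\mv^{\omega} \rightarrow \ha{\mv}$ is bijective,
sends $P^{0}$ to $\ha{P}^{0}$, and satisfies
$\Phi \circ f_{j}^{\omega}=\ha{f}_{j} \circ \Phi$ for all $j \in \ha{I}$.
No other map has these properties.
\end{thm}

These two statements are proved in the next two subsections.

\subsection{Proof of Proposition~\ref{prop:fold}.}
\label{subsec:pfprop}

We begin with the integrality of \eqref{eq:Mhat}, which is in question
only for $\ell=2n$ and $i=n$. The parity of $M_{w\Lambda_{n}}$,
$w \in W^{\omega}$, does not change when $w$ is replaced by
$ws_{j}^{\omega}$: for $j<n$ the weight is the same, and for $j=n$ we have
Lemma~\ref{lem:mid}. Since $M_{w_{0}\Lambda_{n}}=0$, all these numbers are
even.

Now let $i,j \in \ha{I}$ be adjacent, and let $w \in W^{\omega}$ satisfy
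$ws_{i}^{\omega}>w$ and $ws_{j}^{\omega}>w$. If $i,j<n$, then
$s_{\omega(i)}$ and $s_{\omega(j)}$ commute with $s_{i}$, $s_{j}$ and fix
$\Lambda_{i}$, $\Lambda_{j}$. So the relation at $(w,\{i,j\})$ for
$\ha{M}_{\bullet}$ is the relation at $(w,\{i,j\})$ for $M_{\bullet}$.

There remains $\{i,j\}=\{n-1,n\}$. Define $x_{k}$, $y_{k}$ by
\eqref{eq:xy} for $\Fg^{\omega}$ and $\ha{M}_{\bullet}$. We shall find $z$
such that
\begin{equation} \label{eq:four}
\begin{aligned}
\text{(I)}\quad x_{2}y_{2}&=x_{1}y_{3} \oplus y_{1}z, & \qquad
\text{(II)}\quad y_{3}z&=x_{4}y_{1} \oplus x_{2}y_{4},\\
\text{(III)}\quad x_{3}y_{3}&=x_{4}y_{2} \oplus y_{4}z, & \qquad
\text{(IV)}\quad y_{2}z&=x_{1}y_{4} \oplus x_{3}y_{1}.
\end{aligned}
\end{equation}
This suffices. Indeed, (I) and then (III) give
\begin{align*}
x_{2}y_{2}y_{3}&=x_{1}y_{3}^{2} \oplus y_{1}(y_{3}z),\\
x_{2}x_{3}y_{3}^{2}&=x_{4}(x_{2}y_{2}y_{3}) \oplus x_{2}y_{4}(y_{3}z)
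 =x_{1}x_{4}y_{3}^{2} \oplus (x_{4}y_{1} \oplus x_{2}y_{4})(y_{3}z).
\end{align*}
Substituting (II) for $y_{3}z$ yields \eqref{eq:B1} and \eqref{eq:B2}.
Their mirror images follow as well, since the system \eqref{eq:four} is its
own mirror image.

To find $z$, note that by the right-hand version of \eqref{eq:descent},
\[
w(n-1)<w(n)<\cdots<w(\overline{n-1}).
\]
Label these numbers $1,\dots,4$ if $\ell=2n-1$, and $1,\dots,5$ if
$\ell=2n$; the involution $a \mapsto \bar{a}$ reverses the labels. Below,
brackets refer to $M_{\bullet}$, and the set $S=\{w(1),\dots,w(n-2)\}$ is
suppressed. For example, $[13]$ means $[S \cup \{w(n-1),w(n+1)\}]$. An
element $u \in \langle s_{n-1}^{\omega},s_{n}^{\omega} \rangle$ permutes
the positions $n-1,\dots,\overline{n-1}$, hence the labels, and
$[wu\Lambda_{n-1}]=[u(1)]$, $[wu\Lambda_{n}]=[u(1)u(2)]$.

Suppose that $\ell=2n-1$. Then $(i,j)=(n,n-1)$ in \eqref{eq:xy}, and
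$s_{n-1}^{\omega}=(1\,2)(3\,4)$, $s_{n}^{\omega}=(2\,3)$. Hence
\[
(x_{1},x_{2},x_{3},x_{4})=([12],[13],[24],[34]), \qquad
(y_{1},y_{2},y_{3},y_{4})=([1],[2],[3],[4]).
\]
Put $z=[14]$, which equals $[23]$ by \eqref{eq:omega}. Then (I)--(IV) are
the three-term relations for the triples $123$, $134$, $234$, $124$,
respectively.

Suppose that $\ell=2n$. Then $(i,j)=(n-1,n)$, and
$s_{n-1}^{\omega}=(1\,2)(4\,5)$, $s_{n}^{\omega}=(2\,4)$. Since
$\kappa_{n}=1/2$,
\[
(x_{1},x_{2},x_{3},x_{4})=([1],[2],[4],[5]), \qquad
(y_{1}^{2},y_{2}^{2},y_{3}^{2},y_{4}^{2})=([12],[14],[25],[45]).
\]
Lemma~\ref{lem:mid}, applied to elements $wu$ with $u(1)=1,2,4,5$, gives
\[
[13]=y_{1}y_{2}, \qquad [23]=y_{1}y_{3}, \qquad
[34]=y_{2}y_{4}, \qquad [35]=y_{3}y_{4}.
\]
Put $z=[3]$. Then (I)--(IV) are the three-term relations for the triples
$123$, $235$, $345$, $134$, divided by $y_{1}$, $y_{3}$, $y_{4}$, $y_{2}$,
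respectively. \qed

\subsection{Proof of Theorem~\ref{thm:fold}.}
\label{subsec:pfthm}

Part (1) is contained in Proposition~\ref{prop:orbit}. Let
$P=P(\mu_{\bullet}) \in \mv^{\omega}$ and
$f_{j}^{\omega}P=P(\mu_{\bullet}')$. By (K2) and \eqref{eq:descent},
\begin{equation} \label{eq:vertices}
\mu_{e}'=\mu_{e}-h_{j}^{\omega}, \qquad
\mu_{w}'=\mu_{w} \quad \text{for } w \in W^{\omega}
\text{ with } s_{j}^{\omega}w<w.
\end{equation}
Both $\Phi(P)$ and $\Phi(f_{j}^{\omega}P)$ are MV polytopes by
Proposition~\ref{prop:fold}, so (K2) for $\Fg^{\omega}$ gives
$\Phi(f_{j}^{\omega}P)=\ha{f}_{j}\Phi(P)$. Clearly
$\Phi(P^{0})=\ha{P}^{0}$.

Next we show that $\Phi$ is injective. Expand a reduced expression of
$w_{0}$ in $W^{\omega}$ to one in $W$. Each prefix $v$ of the latter has
the form $wu$, where $w \in W^{\omega}$ and $u$ is a prefix of some
$s_{j}^{\omega}$. For $i \in I$, the weight $v\Lambda_{i}$ is then
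$w\Lambda_{i}$, or $ws_{j}^{\omega}\Lambda_{i}$, or, in case (c),
$ws_{n}\Lambda_{n}$. By \eqref{eq:Mhat} and Lemma~\ref{lem:mid}, $\Phi(P)$
determines every $M_{v\Lambda_{i}}$, and hence $\mu_{v}$. By (K1), it
determines $P$.

By (K3) for $\Fg^{\omega}$, the injection $\Phi$ maps the subset of
$\mv^{\omega}$ generated from $P^{0}$ by the $f_{j}^{\omega}$ onto
$\ha{\mv}$. So this subset is all of $\mv^{\omega}$, and $\Phi$ is
bijective. This gives (2), and (2) implies the uniqueness in (3). \qed

\section{The lowering Kashiwara operators in types $B$ and $C$.}
\label{sec:desc}

Throughout this section, $j \in \ha{I}$ and $\ha{P} \in \ha{\mv}$ are
fixed. Write $P=\Phi^{-1}(\ha{P})=P(\mu_{\bullet})$ and
$f_{j}^{\omega}P=P(\mu_{\bullet}')$, and let $J$, $c$, $\nu$ be as in
\S\ref{subsec:fixed}. Theorem~\ref{thm:fold} and \eqref{eq:slice} give
\[
\ha{f}_{j}\ha{P}=\ti{P}(\mu_{\bullet}') \cap \Fh^{\omega},
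\]
so the object to be described is $\ti{P}(\mu_{\bullet}')$. Put
\[
W^{\omega}_{+}=\{w \in W^{\omega} \mid s_{j}^{\omega}w>w\}, \qquad
W^{\omega}_{-}=W^{\omega} \setminus W^{\omega}_{+}, \qquad
U=\{e,\,s_{j},\,s_{\omega(j)},\,s_{j}^{\omega}\}.
\]

\subsection{Description by BZ data.}

On $\ti{\Gamma}$, the minimum in \eqref{eq:orbit} can be indexed by $U$.

\begin{prop} \label{prop:BZ}
Let $\gamma=w\Lambda_{i}$, with $w \in W^{\omega}$ and $i \in I$.

\noindent
{\rm (1)} If $w \in W^{\omega}_{-}$, then $\pair{\gamma}{h_{k}} \le 0$ for
$k \in J$, and $M_{\gamma}'=M_{\gamma}$.

\noindent
{\rm (2)} If $w \in W^{\omega}_{+}$, then $\pair{\gamma}{h_{k}} \ge 0$ for
$k \in J$, and
\[
M_{\gamma}'=\min_{u \in U}
\bigl(M_{u\gamma}+\pair{\gamma-u\gamma}{\nu}\bigr).
\]
\end{prop}

\begin{proof}
The signs of $\pair{\gamma}{h_{k}}=\pair{\Lambda_{i}}{w^{-1}h_{k}}$ follow
from \eqref{eq:descent}. Thus $\gamma$ is the least element of
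$W_{J}\gamma$ in (1), and the greatest in (2). In view of
\eqref{eq:orbit}, it remains to see that $W_{J}\gamma=U\gamma$ in (2). In
cases (a) and (b), $W_{J}=U$. In case (c), the orbit is a point or a chain
of three elements; the middle one is $s_{n}\gamma$ or $s_{n+1}\gamma$, and
the least is $s_{n}^{\omega}\gamma$.
\end{proof}

\subsection{Description by GGMS data.}

Let $W_{J}$ act on $\Fh_{\BR}$ with center $\nu$, that is, by
$u \ast h=u(h-\nu)+\nu$. Then $s_{j}$ and $s_{\omega(j)}$ act as the
reflections
\[
\sigma(h)=s_{j}h+ch_{j}, \qquad
\tau(h)=s_{\omega(j)}h+ch_{\omega(j)}.
\]
Denote the action of $s_{j}^{\omega}$ by $\sigma^{\omega}$. It equals
$\sigma\tau$, $\sigma$, $\sigma\tau\sigma$ in cases (a), (b), (c),
respectively. In these three cases, the following theorem is Theorem
3.2.3, 3.2.4, 3.2.5 of \cite{NS}, respectively.

\begin{thm} \label{thm:main}
The polytope $\ti{P}(\mu_{\bullet}')$ is the smallest of the polytopes
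$\ti{P}=\ti{P}(\mu_{\bullet}'')$, $\mu_{\bullet}'' \in \ggms^{\omega}$,
that satisfy the following conditions.
\begin{itemize}
\item[\rm (i)] $\mu_{w}''=\mu_{w}$ for all $w \in W^{\omega}_{-}$.
\item[\rm (ii)] $\mu_{e}''=\mu_{e}-h_{j}^{\omega}$.
\item[\rm (iii)] $\mu_{w} \in \ti{P}$ for all $w \in W^{\omega}_{+}$.
\item[\rm (iv)] {\rm (Imposed only if $\omega(j) \ne j$.)}
$\sigma(\mu_{v}) \in \ti{P}$ for all $v \in W$ with $s_{j}v<v$ and
$\pair{\alpha_{j}}{\mu_{v}} \ge c$; and $\tau(\mu_{v}) \in \ti{P}$ for all
$v \in W$ with $s_{\omega(j)}v<v$ and
$\pair{\alpha_{\omega(j)}}{\mu_{v}} \ge c$.
\item[\rm (v)] $\sigma^{\omega}(\mu_{v}) \in \ti{P}$ for all
$v \in W^{\omega}_{-}$ with $\pair{\alpha_{j}}{\mu_{v}} \ge c$.
\end{itemize}
\end{thm}

\begin{proof}
Call a pair $(u,v)$ \emph{admissible} in the following two situations, and
attach to it a coroot $h_{u}$ and a number $d$:
\begin{itemize}
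\item $\omega(j) \ne j$, $u=s_{k}$ with $k \in J$, and $v \in W$ with
$s_{k}v<v$; here $h_{u}=h_{k}$ and $d=\pair{\alpha_{k}}{\mu_{v}}-c$.
\item $u=s_{j}^{\omega}$ and $v \in W^{\omega}_{-}$; here
$h_{u}=h_{j}^{\omega}$ and $d=\pair{\alpha_{j}}{\mu_{v}}-c$.
\end{itemize}
Conditions (iv) and (v) together say that $u \ast \mu_{v} \in \ti{P}$ for
every admissible pair with $d \ge 0$. In both situations
$u \ast \mu_{v}=\mu_{v}-dh_{u}$; in the second, this is because
$\mu_{v}-\nu$ lies in $\Fh^{\omega}$, where $s_{j}^{\omega}$ is a simple
reflection. Since $u^{2}=e$, we obtain, for every $\gamma \in \Gamma$,
\begin{equation} \label{eq:key}
\pair{u\gamma}{\mu_{v}}+\pair{\gamma-u\gamma}{\nu}
=\pair{\gamma}{u \ast \mu_{v}}
=\pair{\gamma}{\mu_{v}}-d\pair{\gamma}{h_{u}}.
\end{equation}
In the rest of the proof, $\gamma=w\Lambda_{i}$ with $w \in W^{\omega}$ is
an arbitrary element of $\ti{\Gamma}$, and we use
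Proposition~\ref{prop:BZ} freely.

We first check that $\mu_{\bullet}'$ satisfies the conditions. Conditions
(i) and (ii) are \eqref{eq:vertices}, and (iii) holds because
$M_{\gamma}' \le M_{\gamma}$ for all $\gamma$. Let $(u,v)$ be admissible
with $d \ge 0$. If $w \in W^{\omega}_{+}$, the left side of \eqref{eq:key}
is at least $M_{u\gamma}+\pair{\gamma-u\gamma}{\nu} \ge M_{\gamma}'$. If
$w \in W^{\omega}_{-}$, then $\pair{\gamma}{h_{u}} \le 0$, so the right
side is at least $M_{\gamma}=M_{\gamma}'$. Hence
$u \ast \mu_{v} \in \ti{P}(\mu_{\bullet}')$.

Now let $\mu_{\bullet}'' \in \ggms^{\omega}$ satisfy the conditions. We
show that $M_{\gamma}' \ge M_{\gamma}''$, which gives
$\ti{P}(\mu_{\bullet}') \subset \ti{P}(\mu_{\bullet}'')$. If
$w \in W^{\omega}_{-}$, both numbers equal $M_{\gamma}$, by (i). Let
$w \in W^{\omega}_{+}$. Then
$M_{\gamma}=\pair{\gamma}{\mu_{w}} \ge M_{\gamma}''$ by (iii). Choose
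$u \in U$ with $M_{\gamma}'=M_{u\gamma}+\pair{\gamma-u\gamma}{\nu}$. If
$u=e$, we are done. Otherwise put $v=uw$. The pair $(u,v)$ is admissible
by \eqref{eq:descent}, and $\pair{u\gamma}{\mu_{v}}=M_{u\gamma}$ since
$u\gamma=v\Lambda_{i}$. So all three members of \eqref{eq:key} equal
$M_{\gamma}'$. If $d \ge 0$, the middle member is at least $M_{\gamma}''$,
because $u \ast \mu_{v} \in \ti{P}(\mu_{\bullet}'')$. If $d<0$, the right
member is at least $M_{\gamma} \ge M_{\gamma}''$, because
$\pair{\gamma}{h_{u}} \ge 0$.
\end{proof}

\end{document}
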